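\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EW}{\mathbb{E}^{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dI}{\mathrm{d}^{\mathrm{I}}}

\title{A short proof of the averaging principle for fast-slow systems
driven by mixed fractional Brownian rough path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the strong averaging principle of Pei, Inahama
and Xu for fast-slow rough differential equations, under the original
hypotheses and for every Hurst index $H\in(1/3,1/2]$. A flow of
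diffeomorphisms removes the fractional noise from the slow equation. The
fast component at time $t$ is then compared, over the whole interval
$[0,t]$, with the diffusion frozen at the value of the averaged solution
at time $t$. One covariance bound and Gronwall's inequality finish the
proof. No time discretization, Poisson equation or comparison of
solutions in rough path norms is needed.
\end{abstract}

\section{Introduction}

Fix $T>0$ and $\frac13<\beta<H\le\frac12$. Let $B$ be a $d$-dimensional
fractional Brownian motion (fBm) with Hurst index $H$, and let $W$ be an
independent $d'$-dimensional Brownian motion. We realize them on a product
probability space, so that $\E=\E^B\EW$, where $\E^B$ and $\EW$ integrate
out $B$ and $W$. The It\^o differential is written $\dI W$.

Vectors and matrices carry the Euclidean norm $|\cdot|$. For a path $x$ we
put $x_{st}=x_t-x_s$. We write $\|\cdot\|_\infty$ for the supremum norm and
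$\|\cdot\|_\gamma$ for the $\gamma$-H\"older seminorm on $[0,T]$. A $C^k$
function is in $C^k_b$ if its derivatives of orders $0,\dots,k$ are bounded.

The fBm has a canonical lift $(B,B^2)$ to a weakly geometric
$\beta$-H\"older rough path, and
\[
\Lambda=1+\|B\|_\beta+\|B^2\|_{2\beta}^{1/2}
\]
has finite moments of every order (\cite{CQ}, \cite[Chapter 15]{FV}). The
mixed fractional Brownian rough path $\mathbf{Z}=(Z,Z^2)$ consists of
$Z=(B,W)$ and
\begin{equation}\label{Z}
Z^2_{st}=
\begin{pmatrix}
B^2_{st}&\int_s^tB_{sr}\otimes\dI W_r\\[4pt]
W_{st}\otimes B_{st}-\int_s^t\dI W_r\otimes B_{sr}
&\int_s^tW_{sr}\otimes\dI W_r+\frac12(t-s)I_{d'}
\end{pmatrix}.
\end{equation}
Almost surely it is again a weakly geometric $\beta$-H\"older rough path
\cite{DOR}. For $0<\ve\le1$, consider the system of rough differential
equations (RDEs) driven by $\mathbf{Z}$,
\begin{equation}\label{system}
\left\{
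\begin{aligned}
X^\ve_t&=X_0+\int_0^tf(X^\ve_s,Y^\ve_s)\,\dd s
          +\int_0^t\sigma(X^\ve_s)\,\dd B_s,\\
Y^\ve_t&=Y_0+\frac1\ve\int_0^tg(X^\ve_s,Y^\ve_s)\,\dd s
          +\frac1{\sqrt\ve}\int_0^th(X^\ve_s,Y^\ve_s)\,\dd W_s,
\end{aligned}
\right.
\end{equation}
with deterministic $(X_0,Y_0)\in\R^m\times\R^n$. It is well posed under the
following conditions.
\begin{itemize}
\item (H1) $f:\R^m\times\R^n\to\R^m$ is Lipschitz, and
$\sigma\in C^4_b(\R^m;\R^m\otimes\R^d)$.
\item (H2) $g:\R^m\times\R^n\to\R^n$ is Lipschitz, and
$h\in C^4_b(\R^m\times\R^n;\R^n\otimes\R^{d'})$.
\end{itemize}

Averaging for It\^o equations goes back to Khasminskii \cite{Kh}. For a
slow component driven by fBm with $H>\frac12$, see \cite{HL,PIX23,Xu}. The
averaging principle for \eqref{system} is due to Pei, Inahama and Xu
\cite{PIX}, who worked with fractional calculus. Inahama \cite{In} gave a
second proof using controlled paths, with weaker assumptions and with
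$L^p$-convergence in H\"older norm. These two papers are the closest to the
present one. Later work treats rough paths of level three \cite{In3},
fractional noise in the fast equation \cite{PHSX}, rough partial
differential equations \cite{LLPX25} and rough stochastic differential
equations \cite{LLPX26}. As reported in the introduction of \cite{LLPX25},
Yan et al.\ have studied convergence rates by means of the Poisson equation.

To describe the limit, let $h_1,\dots,h_{d'}$ be the columns of $h$, and
introduce the It\^o drift
\[
\tilde g(\xi,\phi)=g(\xi,\phi)
+\frac12\sum_{j=1}^{d'}\nabla_\phi h_j(\xi,\phi)\,h_j(\xi,\phi).
\]
It is Lipschitz by (H2). The frozen equation with parameter $\xi\in\R^m$ is
\begin{equation}\label{frozen}
\dd Y^{\xi,\phi}_t=\tilde g(\xi,Y^{\xi,\phi}_t)\,\dd t
+h(\xi,Y^{\xi,\phi}_t)\,\dI W_t,\qquad Y^{\xi,\phi}_0=\phi.
\end{equation}
The remaining hypotheses of \cite{PIX} are these.
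\begin{itemize}
\item (H3) $f\in C^1_b(\R^m\times\R^n;\R^m)$.
\item (H4) For some $\beta_1,\beta_2,L>0$ and all $\xi\in\R^m$,
$\phi,\phi'\in\R^n$,
\begin{align*}
2\langle\phi-\phi',\tilde g(\xi,\phi)-\tilde g(\xi,\phi')\rangle
+|h(\xi,\phi)-h(\xi,\phi')|^2&\le-\beta_1|\phi-\phi'|^2,\\
2\langle\phi,\tilde g(\xi,\phi)\rangle+|h(\xi,\phi)|^2
&\le-\beta_2|\phi|^2+L|\xi|^2+L.
\end{align*}
\end{itemize}
Then \eqref{frozen} has a unique invariant probability measure $\mu^\xi$,
and $\bar f(\xi)=\int f(\xi,\phi)\,\mu^\xi(\dd\phi)$ is bounded and
Lipschitz (Lemma \ref{lem:frozen}). The averaged RDE is
\begin{equation}\label{averaged}
\bar X_t=X_0+\int_0^t\bar f(\bar X_s)\,\dd s
+\int_0^t\sigma(\bar X_s)\,\dd B_s.
\end{equation}

The first assertion below is \cite[Theorem 1.2]{PIX}. The other two come
out of the same proof.

\begin{theorem}\label{main}
Let $\frac13<H\le\frac12$ and assume {\rm(H1)--(H4)}. Then
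\begin{equation}\label{L1}
\lim_{\ve\to0}\E\big[\|X^\ve-\bar X\|_\infty\big]=0.
\end{equation}
Moreover, for almost every realization of $B$ there is $C<\infty$ such that
\begin{equation}\label{rate}
\EW\big[\|X^\ve-\bar X\|_\infty^2\big]\le C\ve^{2/3},\qquad 0<\ve\le1,
\end{equation}
and $\E[\|X^\ve-\bar X\|_\gamma^p]\to0$ for all $0<\gamma<H$ and
$1\le p<\infty$.
\end{theorem}

The proofs in \cite{PIX,In} follow Khasminskii. They freeze $X^\ve$ on a
grid whose mesh lies between the two time scales, estimate an oscillating
integral block by block in H\"older norm, and insert the result into a
stability estimate for RDEs with drift that is derived for this purpose.

We start instead from the fact that $\bar X$ does not depend on $W$. Once
$B$ is fixed, $\bar X_t$ is a constant, so we may run the fast equation
\emph{from time $0$} with its parameter frozen at the \emph{terminal} value
$\bar X_t$. Call the resulting value at time $t$ $\bar Y^\ve_t$. Because
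the fast equation forgets its past at rate $1/\ve$, the difference
$Y^\ve_t-\bar Y^\ve_t$ is bounded in mean square by the error
$X^\ve-\bar X$ itself, plus a term of order $\ve^\beta$. Gronwall's
inequality absorbs the first contribution. The correlations along
$\bar Y^\ve$ decay by the Markov property of \eqref{frozen} with a
deterministic parameter. Thus no grid is needed, and neither is a moment
bound for $Y^\ve$ uniform in $\ve$. Finally, the flow of
$\dd x=\sigma(x)\,\dd B$ turns both slow equations into ordinary integral
equations, so the oscillating integral has to be small only in the supremum
norm.

\begin{remark}
Several ingredients are borrowed. The flow transformation is that of Doss
\cite{Do} and Sussmann \cite{Su}; its rough version, and the way we obtain
an a priori bound from it, follow Riedel and Scheutzow \cite{RS}. Lemma
\ref{lem:ito} is the usual comparison of rough and It\^o integrals
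\cite[Chapter 5]{FH}, made for this system in \cite{PIX}. Lemmas
\ref{lem:coupling} and \ref{lem:frozen} are standard consequences of
dissipativity; see e.g.\ \cite{LRSX}. Hairer and Li \cite{HL} also fix a
realization of the fBm. Frozen fast solutions evaluated at a slow variable
appear in the theory of random slow manifolds \cite{WR} and in \cite{PHSX}.
Our contribution is to freeze at $\bar X_t$ and to combine this with the
flow transformation. All the lemmas are proved below. We do not claim the
weaker assumptions of \cite{In}, which allow $\sigma\in C^3_b$ and
superlinear $g$, nor that the exponent in \eqref{rate} is sharp.
\end{remark}

Section \ref{sec2} states the two general facts about RDEs that we quote
and deduces a variation of constants formula. Section \ref{sec3} separates
the two components of \eqref{system}. Theorem \ref{main} is proved in
Section \ref{sec4}.

We assume (H1)--(H4) from now on. Constants $K$ depend only on the
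coefficients, the dimensions, $\beta$, $T$, $X_0$ and $Y_0$. Constants $C$
may also depend on the realization of $(B,B^2)$. Both may change at each
occurrence, and neither depends on $\ve$ or $W$.

\section{Preliminaries}\label{sec2}

This section is deterministic.

\subsection{Solutions and flows of RDEs}

\begin{proposition}\label{prop:rde}
{\rm(cf.\ \cite[Theorem 3.1]{RS} and \cite[Theorem 4.10, Section 8.7]{FH})}
Let $(\omega,\omega^2)$ be a weakly geometric $\beta$-H\"older rough path
over $\R^k$. Let $a$ be a Lipschitz vector field and let
$V=(V_1,\dots,V_k)$ be $C^4_b$ vector fields on $\R^e$. Then
$\dd u=a(u)\,\dd t+V(u)\,\dd\omega$ has a unique solution up to time $T$
from any initial time and point. The value $u_t$ is a measurable function
of the rough path up to time $t$, and, uniformly in $s\le t$,
\begin{equation}\label{davie}
u_{st}=a(u_s)(t-s)+V(u_s)\omega_{st}
+\sum_{i,j}(\nabla V_j\,V_i)(u_s)\,\omega^{2,ij}_{st}
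+O\big((t-s)^{3\beta}\big).
\end{equation}
\end{proposition}

Expansion \eqref{davie} is Davie's formulation of the equation. We shall
only use that $3\beta>1$; the size of the implied constant plays no role.

Now fix the rough path $(B,B^2)$. For $s\le t$, let $\psi_{s,t}(\xi)$ be
the value at time $t$ of the solution of the driftless equation
$\dd x=\sigma(x)\,\dd B$ with $x_s=\xi$. By uniqueness,
$\psi_{s,t}=\psi_{r,t}\circ\psi_{s,r}$ for $s\le r\le t$.

\begin{proposition}\label{prop:flow}
{\rm(\cite[Proposition 11.11]{FV} and \cite[Lemma 2.3]{RS})}
Let $\sigma\in C^4_b$.
\begin{enumerate}
\item[\rm(i)] Each $\psi_{s,t}$ is a $C^2$-diffeomorphism of $\R^m$. For
fixed $s$, the maps $\psi_{s,t}$, $\psi_{s,t}^{-1}$ and their first two
spatial derivatives are continuous in $(t,\xi)$, and these derivatives are
bounded by $C$.
\item[\rm(ii)] Put $J_{s,t}=\nabla(\psi_{s,t}^{-1})$. If
$\Lambda(t-s)^\beta\le1$, then for all $\xi$,
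\[
|\psi_{s,t}(\xi)-\xi|\le K\Lambda(t-s)^\beta,\qquad
|\nabla\psi_{s,t}(\xi)|+|J_{s,t}(\xi)|\le K.
\]
\end{enumerate}
\end{proposition}

\subsection{Variation of constants}

\begin{lemma}\label{lem:voc}
Let $x,b:[0,T]\to\R^m$ be continuous paths such that, for $r\le t$,
\begin{equation}\label{slow}
x_{rt}=b_r(t-r)+\sigma(x_r)B_{rt}
+\sum_{i,j}(\nabla\sigma_j\,\sigma_i)(x_r)\,B^{2,ij}_{rt}
+O\big((t-r)^{3\beta}\big).
\end{equation}
Then
\begin{equation}\label{voc}
x_t=\psi_{s,t}\Big(x_s+\int_s^tJ_{s,r}(x_r)\,b_r\,\dd r\Big),
\qquad 0\le s\le t\le T,
\end{equation}
and $\|x\|_\beta\le K(1+\|b\|_\infty)\Lambda^{1/\beta}$.
\end{lemma}

\begin{proof}
Fix $s$, put $z_t=\psi_{s,t}^{-1}(x_t)$, and let $r\in[s,T)$. By
\eqref{davie}, $\psi_{r,t}(x_r)-x_r$ has the expansion \eqref{slow} without
the term $b_r(t-r)$. Hence $x_t-\psi_{r,t}(x_r)=b_r(t-r)+o(t-r)$ as
$t\downarrow r$. The flow property, Taylor's formula and Proposition
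\ref{prop:flow}(i) give
\[
z_t-z_r=\psi_{s,t}^{-1}(x_t)-\psi_{s,t}^{-1}\big(\psi_{r,t}(x_r)\big)
=J_{s,r}(x_r)\,b_r\,(t-r)+o(t-r).
\]
A continuous path with a continuous right derivative is $C^1$, so
\eqref{voc} follows.

Let $\tau=\Lambda^{-1/\beta}\le1$. If $t-s\le\tau$, then \eqref{voc} and
Proposition \ref{prop:flow}(ii) yield
\[
|x_{st}|\le K\|b\|_\infty(t-s)+|\psi_{s,t}(x_s)-x_s|
\le K(1+\|b\|_\infty)\Lambda(t-s)^\beta.
\]
A longer interval is a union of at most $2(t-s)/\tau$ such intervals, so in
that case $|x_{st}|\le K(1+\|b\|_\infty)\Lambda^{1/\beta}(t-s)$. The
H\"older bound follows.
\end{proof}

\section{The fast-slow system for a fixed fractional Brownian path}
\label{sec3}

Along a suitable sequence of partitions, the It\^o integrals in \eqref{Z}
are almost surely uniform limits of Riemann sums. By Fubini's theorem, for
almost every realization of $B$ the following therefore holds almost surely
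in $W$: $\mathbf{Z}$ is a weakly geometric $\beta$-H\"older rough path, and
it is given by \eqref{Z} with $B$ regarded as a deterministic integrand.

\emph{We fix such a realization until the last paragraph of Section
\ref{sec4}.} Let $\{\mathcal{F}^W_t\}$ be the augmented filtration of $W$.
By Proposition \ref{prop:rde}, $u=(X^\ve,Y^\ve)$ is continuous and adapted
to it.

\begin{lemma}\label{lem:ito}
Almost surely, $X^\ve$ satisfies \eqref{slow} with
$b_r=f(X^\ve_r,Y^\ve_r)$, and
\begin{equation}\label{ito}
Y^\ve_t=Y_0+\frac1\ve\int_0^t\tilde g(X^\ve_s,Y^\ve_s)\,\dd s
+\frac1{\sqrt\ve}\int_0^th(X^\ve_s,Y^\ve_s)\,\dI W_s,\qquad t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{system}, the vector field attached to $B^i$ is $(\sigma_i,0)$ and
the one attached to $W^j$ is $(0,\ve^{-1/2}h_j)$. Since $\sigma$ does not
depend on the fast variable, the first $m$ coordinates of \eqref{davie} are
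exactly \eqref{slow}. By \eqref{Z}, the last $n$ coordinates read
\begin{equation}\label{fastexp}
Y^\ve_{st}=\ve^{-1}\tilde g(u_s)(t-s)+\ve^{-1/2}h(u_s)W_{st}+N_{s,t}
+O\big((t-s)^{3\beta}\big),
\end{equation}
where the term $\frac12(t-s)I_{d'}$ has turned $g$ into $\tilde g$, and
\[
N_{s,t}=\sum_{j=1}^{d'}\int_s^t
\Big(\ve^{-1/2}(\nabla_\xi h_j\,\sigma)(u_s)B_{sr}
+\ve^{-1}(\nabla_\phi h_j\,h)(u_s)W_{sr}\Big)\dI W^j_r.
\]
The It\^o isometry gives $\EW[|N_{s,t}|^2]\le C\ve^{-2}(t-s)^{1+2\beta}$,
and these integrals are orthogonal over non-overlapping intervals.

Keep $\ve$ fixed, sum \eqref{fastexp} over a partition of $[0,t]$, and let
the mesh tend to zero. The sum of the terms $N$ tends to zero in $L^2$, and
that of the remainders tends to zero almost surely. The other two sums
converge in probability to the integrals in \eqref{ito}. Both sides of
\eqref{ito} are continuous in $t$, which completes the proof.
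\end{proof}

\section{Averaging principle}\label{sec4}

\subsection{Some estimates on the fast and frozen equations}

All three lemmas of this subsection concern the equation
\begin{equation}\label{input}
\dd y_t=\frac1\ve\tilde g(x_t,y_t)\,\dd t
+\frac1{\sqrt\ve}h(x_t,y_t)\,\dI W_t,
\end{equation}
where the input $x$ is a bounded continuous adapted process and $y_0$ is
deterministic. Put $\lambda=\beta_1/4$.

\begin{lemma}\label{lem:coupling}
Let $y,y'$ solve \eqref{input} with inputs $x,x'$. Then, with $K$
independent of the time horizon,
\[
\EW\big[|y_t-y'_t|^2\big]\le e^{-2\lambda t/\ve}|y_0-y'_0|^2
+\frac K\ve\int_0^te^{-2\lambda(t-s)/\ve}\,
\EW\big[|x_s-x'_s|^2\big]\dd s.
\]
\end{lemma}

\begin{proof}
By (H4), the Lipschitz continuity of $\tilde g$ and $h$, and Young's
inequality,
\begin{align*}
&2\langle\phi-\phi',\tilde g(\xi,\phi)-\tilde g(\xi',\phi')\rangle
+|h(\xi,\phi)-h(\xi',\phi')|^2\\
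&\qquad\le-4\lambda|\phi-\phi'|^2+K|\phi-\phi'||\xi-\xi'|+K|\xi-\xi'|^2\\
&\qquad\le-2\lambda|\phi-\phi'|^2+K|\xi-\xi'|^2.
\end{align*}
Apply It\^o's formula to $e^{2\lambda t/\ve}|y_t-y'_t|^2$ and take
expectations. The stochastic integral has mean zero, because $h$ is bounded
and, by the linear growth of $\tilde g$, the second moments of $y,y'$ are
locally bounded in time.
\end{proof}

Let $P^\xi_t$ denote the transition semigroup of \eqref{frozen}.

\begin{lemma}\label{lem:frozen}
The semigroup $P^\xi_t$ has a unique invariant probability measure
$\mu^\xi$. For all $t\ge0$ and all bounded Lipschitz functions $v$ on
$\R^n$,
\begin{align}
\EW\big[|Y^{\xi,\phi}_t|^2\big]&\le|\phi|^2+K(1+|\xi|^2),\label{moment}\\
|P^\xi_tv(\phi)-\mu^\xi(v)|
&\le K\,\mathrm{Lip}(v)\,e^{-\lambda t}(1+|\xi|+|\phi|).\label{mixing}
\end{align}
The function $\bar f$ is bounded and Lipschitz.
\end{lemma}

\begin{proof}
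It\^o's formula for $e^{\beta_2t}|Y^{\xi,\phi}_t|^2$ and the second
inequality of (H4) give \eqref{moment}. Lemma \ref{lem:coupling} with
$\ve=1$ and constant inputs gives
\begin{equation}\label{contraction}
\EW\big[|Y^{\xi,\phi}_t-Y^{\xi',\phi'}_t|\big]
\le e^{-\lambda t}|\phi-\phi'|+K|\xi-\xi'|.
\end{equation}
In particular $P^\xi_t$ is Feller. By \eqref{moment} with $\phi=0$, the
Krylov--Bogoliubov argument produces an invariant probability measure
$\mu^\xi$ with second moment at most $K(1+|\xi|^2)$. Taking $\xi'=\xi$ in
\eqref{contraction} and integrating against $\mu^\xi(\dd\phi')$ proves
\eqref{mixing}. Any invariant probability measure $\nu$ then satisfies
$\nu(v)=\nu(P^\xi_tv)\to\mu^\xi(v)$, so $\nu=\mu^\xi$. Finally,
$|\bar f|\le\|f\|_\infty$, and by \eqref{mixing} and \eqref{contraction},
\[
|\bar f(\xi)-\bar f(\xi')|
=\lim_{t\to\infty}
\big|\EW\big[f(\xi,Y^{\xi,0}_t)-f(\xi',Y^{\xi',0}_t)\big]\big|
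\le K|\xi-\xi'|.\qedhere
\]
\end{proof}

By Proposition \ref{prop:rde}, \eqref{averaged} now has a unique solution
$\bar X$, which satisfies \eqref{slow} with $b_r=\bar f(\bar X_r)$. Since
$B$ is fixed, $\bar X$ is a deterministic path. As $f$ and $\bar f$ are
bounded, Lemmas \ref{lem:voc} and \ref{lem:ito} show that
\begin{equation}\label{apriori}
\|X^\ve\|_\infty+\|X^\ve\|_\beta+\|\bar X\|_\infty+\|\bar X\|_\beta
\le K\Lambda^{1/\beta}.
\end{equation}

We next define the comparison process. Let $\eta^{\ve,\xi}$ solve
\eqref{input} with the constant input $\xi$ and the initial value $Y_0$.
With respect to $\{\mathcal{F}^W_t\}$, this is a Markov process with
semigroup $P^\xi_{t/\ve}$. The coefficients are Lipschitz in $(\xi,\phi)$,
so we may take a version that is continuous in $(t,\xi)$
\cite[Section 4.5]{Ku}. Set
\[
\bar Y^\ve_t=\eta^{\ve,\xi}_t\big|_{\xi=\bar X_t},\qquad
D^\ve(t)=\EW\Big[\sup_{s\le t}|X^\ve_s-\bar X_s|^2\Big].
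\]
The process $\bar Y^\ve$ is continuous and adapted, and $D^\ve$ is bounded
by \eqref{apriori}. We never need an equation for $t\mapsto\bar Y^\ve_t$,
since each estimate below uses $\eta^{\ve,\xi}$ for one deterministic $\xi$
at a time.

\begin{lemma}\label{lem:terminal}
For every $t\in[0,T]$,
\[
\EW\big[|Y^\ve_t-\bar Y^\ve_t|^2\big]\le KD^\ve(t)+C\ve^{2\beta}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and put $\xi=\bar X_t$. By Lemma \ref{lem:ito} and \eqref{apriori},
Lemma \ref{lem:coupling} applies to $(x,y)=(X^\ve,Y^\ve)$ and
$(x',y')=(\xi,\eta^{\ve,\xi})$, and $y_0=y'_0$. For $s\le t$ we have
\[
\EW\big[|X^\ve_s-\bar X_t|^2\big]
\le2D^\ve(t)+2\|\bar X\|_\beta^2(t-s)^{2\beta}.
\]
The substitution $r=(t-s)/\ve$ therefore gives
\[
\EW\big[|Y^\ve_t-\bar Y^\ve_t|^2\big]
\le K\int_0^\infty e^{-2\lambda r}
\big(D^\ve(t)+C(\ve r)^{2\beta}\big)\dd r
\le KD^\ve(t)+C\ve^{2\beta}.\qedhere
\]
\end{proof}

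\subsection{An estimate on the difference between $f$ and $\bar f$}

Write $J_t=J_{0,t}$ and put
\[
F^\ve_t=J_t(\bar X_t)\big(f(\bar X_t,\bar Y^\ve_t)-\bar f(\bar X_t)\big),
\qquad M^\ve_t=\int_0^tF^\ve_s\,\dd s.
\]
The process $F^\ve$ is continuous and adapted, and $|F^\ve_t|\le C$.

\begin{lemma}\label{lem:osc}
We have $\EW[\|M^\ve\|_\infty^3]\le C\ve$.
\end{lemma}

\begin{proof}
Let $s\le r$ and put $\xi=\bar X_r$ and $v=f(\xi,\cdot)$. The point $\xi$
and the matrix $J_r(\xi)$ are deterministic, so the Markov property of
$\eta^{\ve,\xi}$ gives
\[
\EW\big[F^\ve_r\,\big|\,\mathcal{F}^W_s\big]
=J_r(\xi)\big(P^\xi_{(r-s)/\ve}v(\eta^{\ve,\xi}_s)-\mu^\xi(v)\big).
\]
Since $F^\ve_s$ is bounded and $\mathcal{F}^W_s$-measurable, \eqref{mixing},
\eqref{moment} and \eqref{apriori} imply
\[
\big|\EW[\langle F^\ve_s,F^\ve_r\rangle]\big|
\le Ce^{-\lambda(r-s)/\ve}\,\EW\big[1+|\xi|+|\eta^{\ve,\xi}_s|\big]
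\le Ce^{-\lambda(r-s)/\ve}.
\]
Consequently, for $t\in[0,T]$,
\[
\EW\big[|M^\ve_t|^2\big]
=2\int_0^t\!\!\int_s^t\EW[\langle F^\ve_s,F^\ve_r\rangle]\,\dd r\,\dd s
\le C\ve.
\]
To pass to the supremum, note that
$\frac{\dd}{\dd t}|M^\ve_t|^3
=3|M^\ve_t|\langle M^\ve_t,F^\ve_t\rangle\le C|M^\ve_t|^2$.
Thus $\|M^\ve\|_\infty^3\le C\int_0^T|M^\ve_t|^2\,\dd t$, and taking
expectations proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Formula \eqref{voc} and the definition of $M^\ve$ give
\begin{align*}
X^\ve_t&=\psi_{0,t}\Big(X_0
+\int_0^tJ_s(X^\ve_s)f(X^\ve_s,Y^\ve_s)\,\dd s\Big),\\
\bar X_t&=\psi_{0,t}\Big(X_0
+\int_0^tJ_s(\bar X_s)f(\bar X_s,\bar Y^\ve_s)\,\dd s-M^\ve_t\Big).
\end{align*}
By Proposition \ref{prop:flow}(i) and (H3), the maps $\psi_{0,t}$ and
$(\xi,\phi)\mapsto J_s(\xi)f(\xi,\phi)$ are Lipschitz with constant $C$,
uniformly in time. Hence
\[
|X^\ve_t-\bar X_t|
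\le C\int_0^t\big(|X^\ve_s-\bar X_s|+|Y^\ve_s-\bar Y^\ve_s|\big)\dd s
+C\|M^\ve\|_\infty.
\]
The right side is nondecreasing in $t$, so it also bounds the supremum of
the left side over $[0,t]$. Squaring, and using the Cauchy--Schwarz and
Jensen inequalities with Lemmas \ref{lem:terminal} and \ref{lem:osc}, we
obtain
\[
D^\ve(t)\le C\int_0^tD^\ve(s)\,\dd s+C\ve^{2\beta}+C\ve^{2/3}.
\]
Since $2\beta>\frac23$, Gronwall's inequality yields
$D^\ve(T)\le C\ve^{2/3}$. This is \eqref{rate}.

It remains to integrate over $B$. By \eqref{rate},
$\EW[\|X^\ve-\bar X\|_\infty]\to0$ for almost every $B$. By
\eqref{apriori}, this quantity is at most $K\Lambda^{1/\beta}$, which is
integrable. Dominated convergence proves \eqref{L1}; no integrability of
$C$ is required. For the last assertion, choose $\beta\in(\frac13,H)$ with
$\beta>\gamma$. The interpolation inequality
$\|x\|_\gamma\le(2\|x\|_\infty)^{1-\gamma/\beta}\|x\|_\beta^{\gamma/\beta}$,
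together with \eqref{L1} and \eqref{apriori}, shows that
$\|X^\ve-\bar X\|_\gamma$ tends to zero in probability and is bounded by
$K\Lambda^{1/\beta}\in L^p$. It therefore tends to zero in $L^p$. \qed

\begin{thebibliography}{99}
\small

\bibitem{CQ} L.~Coutin and Z.~Qian,
Stochastic analysis, rough path analysis and fractional Brownian motions,
\emph{Probab. Theory Related Fields} 122 (2002), 108--140.

\bibitem{DOR} J.~Diehl, H.~Oberhauser and S.~Riedel,
A L\'evy area between Brownian motion and rough paths with applications to
robust nonlinear filtering and rough partial differential equations,
\emph{Stochastic Process. Appl.} 125 (2015), 161--181.

\bibitem{Do} H.~Doss,
Liens entre \'equations diff\'erentielles stochastiques et ordinaires,
\emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem{FH} P.~K.~Friz and M.~Hairer,
\emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.

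\bibitem{FV} P.~K.~Friz and N.~B.~Victoir,
\emph{Multidimensional Stochastic Processes as Rough Paths},
Cambridge University Press, 2010.

\bibitem{HL} M.~Hairer and X.-M.~Li,
Averaging dynamics driven by fractional Brownian motion,
\emph{Ann. Probab.} 48 (2020), 1826--1860.

\bibitem{In} Y.~Inahama,
Averaging principle for slow-fast systems of rough differential equations
via controlled paths, \emph{Tohoku Math. J.} 77 (2025), 189--227.

\bibitem{In3} Y.~Inahama,
Averaging principle for rough slow-fast systems of level 3,
arXiv:2504.03110.

\bibitem{Kh} R.~Z.~Khasminskii,
On an averaging principle for It\^o stochastic differential equations,
\emph{Kybernetika} 4 (1968), 260--279.

\bibitem{Ku} H.~Kunita,
\emph{Stochastic Flows and Stochastic Differential Equations},
Cambridge University Press, 1990.

\bibitem{LLPX25} M.~Li, Y.~Li, B.~Pei and Y.~Xu,
Averaging principle for semilinear slow-fast rough partial differential
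equations, \emph{Stochastic Process. Appl.} 188 (2025), 104683.

\bibitem{LLPX26} M.~Li, Y.~Li, B.~Pei and Y.~Xu,
Averaging principle for slow-fast systems of rough stochastic differential
equations, arXiv:2612.11088.

\bibitem{LRSX} W.~Liu, M.~R\"ockner, X.~Sun and Y.~Xie,
Averaging principle for slow-fast stochastic differential equations with
time dependent locally Lipschitz coefficients,
\emph{J. Differential Equations} 268 (2020), 2910--2948.

\bibitem{PHSX} B.~Pei, R.~Hesse, B.~Schmalfuss and Y.~Xu,
Almost sure averaging for fast-slow stochastic differential equations via
controlled rough path, arXiv:2307.13191.

\bibitem{PIX} B.~Pei, Y.~Inahama and Y.~Xu,
Averaging principle for fast-slow system driven by mixed fractional
Brownian rough path, \emph{J. Differential Equations} 301 (2021), 202--235.

\bibitem{PIX23} B.~Pei, Y.~Inahama and Y.~Xu,
Averaging principles for mixed fast-slow systems driven by fractional
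Brownian motion, \emph{Kyoto J. Math.} 63 (2023), 721--748.

\bibitem{RS} S.~Riedel and M.~Scheutzow,
Rough differential equations with unbounded drift term,
\emph{J. Differential Equations} 262 (2017), 283--312; numbering as in
arXiv:1605.05604.

\bibitem{Su} H.~J.~Sussmann,
On the gap between deterministic and stochastic ordinary differential
equations, \emph{Ann. Probab.} 6 (1978), 19--41.

\bibitem{WR} W.~Wang and A.~J.~Roberts,
Slow manifold and averaging for slow-fast stochastic differential system,
arXiv:0903.1375.

\bibitem{Xu} W.~Xu,
Averaging principle and uniform large deviations for time-dependent
slow-fast systems via Young-rough integration, arXiv:2611.16762.

\end{thebibliography}
\end{document}
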